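\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{Question}{Question}
\allowdisplaybreaks

\begin{document}

\title{Sharp counting bounds for the $p$-Laplacian eigenvalues\\ of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-off adjacency eigenvalues of a signed graph, introduced by Ge, Liu and Zhang, are the limits $L_k=\lim_{p\to\infty}2^{-p}\lambda_k^{(p)}$ of its rescaled variational $p$-Laplacian eigenvalues. Let $n$ be the number of vertices and $\alpha_t$ the largest order of an induced subgraph of the underlying graph with spectral radius at most $t$. We prove that, for every signature and every $t\ge0$, the number of indices $k$ with $2L_k\le t$ lies between $\alpha_t$ and $128\,\alpha_t\ln^2(en/\alpha_t)$. In particular, $\lambda_k^{(p)}$ has order $2^p$ once $k>128\,\alpha\ln^2(en/\alpha)$, where $\alpha$ is the independence number. For signed graphs this threshold is optimal up to an absolute constant, for all $n$ and $\alpha$. The earlier combinatorial threshold was the edge cover number, which is at least $n/2$. We also show that the worst-case ratio between the nonlinear inertia bound and $\alpha$ is exactly $2$ for each $\alpha\ge2$. Answering a question of Ge, Liu and Zhang, we show that this bound is not tight for the Paley graph on $17$ vertices.
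\end{abstract}

\section{Introduction}

Letting $p$ tend to infinity often turns an eigenvalue problem for the $p$-Laplacian into a geometric one. On a Euclidean domain, for instance, the limits of the $p$-th roots of the variational eigenvalues are related to packings by balls \cite{JL}. On a finite graph one can ask for more than the $p$-th root. The variational eigenvalues $\lambda_1^{(p)}\le\cdots\le\lambda_n^{(p)}$ grow at most like $2^p$, and one would like to know which of them attain this rate, and with what coefficients.

Ge, Liu and Zhang \cite{GLZ} studied this problem on a signed graph $\Gamma=(G,\sigma)$, where $G=(V,E)$ has $n$ vertices and $\sigma:E\to\{\pm1\}$. In this introduction we take unit weights and zero potential; the general case is treated in the body of the paper. They showed that $2^{-p}\lambda_k^{(p)}$ decreases to a limit $L_k$, the $k$-th \emph{cut-off adjacency eigenvalue}, and that
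\begin{equation}\label{eq:oldlower}
\lambda_k^{(p)}\ge 2^{p-1}\lambda_k(-A_{\Gamma'})
\end{equation}
for every spanning signed subgraph $\Gamma'$. Here $A_{\Gamma'}$ is the signed adjacency matrix, and eigenvalues are listed in increasing order. For the number $z(\Gamma):=\#\{k:L_k=0\}$ they obtained the inertia bounds
\begin{equation}\label{eq:oldinertia}
\alpha\le z(\Gamma)\le\beta,
\end{equation}
where $\alpha$ is the independence number and $\beta$ is the edge cover number, defined when there are no isolated vertices. They also proved that $\lambda_k^{(p)}$ is bounded for $k\le\alpha$ and has order $2^p$ for $k>\beta$.

These results leave a wide range of indices undecided. One always has $\beta\ge n/2$. The right hand side of \eqref{eq:oldlower} can be positive only if $k$ exceeds the optimally weighted Cvetkovi\'c bound, and that bound may be far from $\alpha$. Kwan and Wigderson \cite{KW} found graphs with $\alpha=O(n^{3/4})$ for which it is at least $n/4$. Chen and Zhang \cite{CZ} recently showed that it has order $n/\log n$ for the random graph $G(n,1/2)$.

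Our main result controls the whole sequence $(L_k)$ by induced subgraphs. Let $\alpha_t$ be the largest order of an induced subgraph of $G$ with spectral radius at most $t$, so that $\alpha_0=\alpha$. We prove that for every signature and every $t\ge0$,
\begin{equation}\label{eq:main}
\alpha_t\ \le\ \#\{k:2L_k\le t\}\ \le\ 128\,\alpha_t\ln^2\frac{en}{\alpha_t}
\end{equation}
(see Theorem \ref{thm:main}). Consequently, if $\rho_k$ is the least spectral radius of an induced subgraph on $k$ vertices, then
\begin{equation}\label{eq:newlower}
\lambda_K^{(p)}\ge2^{p-1}\rho_k\qquad\text{for all }p>1\text{ and all }K\ge128\,k\ln^2\frac{en}{k}.
\end{equation}
Since $\lambda_k(-A_{\Gamma'})\le 2L_k\le\rho_k$, the coefficient in \eqref{eq:oldlower} is thus replaced by the largest conceivable one, at the price of a logarithmic change of index. At $t=0$, the bound $\beta$ in \eqref{eq:oldinertia} is replaced by $128\,\alpha\ln^2(en/\alpha)$. This quantity is always $O(n)$, and it is $o(n)$ whenever $\alpha=o(n)$. For $G(n,1/2)$ with any signature, it shows that with high probability all but $O(\log^3n)$ variational eigenvalues have order $2^p$.

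The squared logarithm is necessary. For all $1\le\alpha\le n$ we construct a signed graph with $z(\Gamma)\ge c\,\alpha\ln^2(en/\alpha)$, where $c>0$ is absolute (see Theorem \ref{thm:sharp}). For ordinary graphs, that is, for $\sigma\equiv+1$, our examples reach only the exponent $3/2$. We do not determine the optimal exponent in this subclass.

The proof starts from an exact formula, which expresses the counting function in \eqref{eq:main} as the index of a finite simplicial complex (see Theorem \ref{thm:formula}). This formula also rules out intermediate growth rates: $\lambda_k^{(p)}$ is at most the maximum degree if $k\le z(\Gamma)$, and at least $2^{p-1}$ otherwise.

We also determine how much the lower bound in \eqref{eq:oldinertia} can lose when the signature is chosen optimally. One has $\min_\sigma z(G,\sigma)\le2\alpha$, and we show that equality occurs for every $\alpha\ge2$ (see Theorem \ref{thm:inertia}). It is asked in \cite[Section 6]{GLZ} whether $\min_\sigma z(G,\sigma)=\alpha$ for the Paley graph on $17$ vertices. The answer is no (see Theorem \ref{thm:paley}).

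The closest work on the topological side is due to Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. They proved that a simplicial complex with a free involution, $v$ vertices and $f$ maximal faces has index $O(\log v\log f)$. This extends the Figiel--Lindenstrauss--Milman inequality \cite{FLM}; see \cite{GZhang} for a sharp analogue for list replicability. Their method is to bound the dimensions of Morse cells by a trace estimate for a Hessian, and our upper bound uses the same principle. Up to the constant, their theorem already gives \eqref{eq:main} at $t=0$ for signed complete graphs and for ordinary graphs with $\alpha=2$. What is new in \eqref{eq:main} is the optimal dependence on the independence number and the extension to all levels $t$. Both come from a Morse function built on a quadratic form of Motzkin--Straus type \cite{MS}, which avoids counting maximal faces.

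Section \ref{sec:pre} fixes the notation, and Section \ref{sec:formula} contains the exact formula. The inequalities \eqref{eq:main} and \eqref{eq:newlower} are proved in Section \ref{sec:lower}, and their sharpness in Section \ref{sec:sharp}. Section \ref{sec:inertia} treats the inertia bound. Examples are given in Section \ref{sec:exam}, and Section \ref{sec:outlook} states the problem that remains.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be a finite simple graph with $V=\{1,\dots,n\}$, and write $i\sim j$ for adjacency. A signed graph $\Gamma=(G,\sigma)$ comes with edge weights $w_{ij}>0$, vertex measures $\mu_i>0$ and a potential $\kappa:V\to\R$. \emph{Switching} by $\tau:V\to\{\pm1\}$ replaces $\sigma_{ij}$ by $\tau_i\sigma_{ij}\tau_j$. The sign of a cycle is the product of the signs of its edges.

We write $s_+=\max\{s,0\}$. For a vector $y$, we denote by $|y|$ the vector of absolute values and by $\|y\|$ the Euclidean norm. For a symmetric matrix $M$, we denote by $\rho(M)$ its spectral radius and by $M[S]$ its principal submatrix on $S$. We use two standard facts about nonnegative matrices. First, $\rho$ is monotone in the entries. Second, $\rho(M)\le s$ if $Mx\le sx$ for some positive vector $x$.

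\begin{defn}[index]
The index, or Krasnoselskii genus, $\gamma(X)$ of a nonempty closed symmetric set $X\subset\Sp^{n-1}$ is the least $k$ for which there is an odd continuous map $X\to\Sp^{k-1}$. The family of such sets with $\gamma(X)\ge k$ is denoted by $\mathcal F_k$.
\end{defn}

An odd continuous map $X\to Y$ gives $\gamma(X)\le\gamma(Y)$, and $\gamma(\Sp^{d-1})=d$ by the Borsuk--Ulam theorem. For $p>1$, the variational eigenvalues of the $p$-Laplacian are
\[
\lambda_k^{(p)}=\min_{X\in\mathcal F_k}\max_{f\in X}\frac{\sum_{\{i,j\}\in E}w_{ij}|f_i-\sigma_{ij}f_j|^p+\sum_i\kappa_i|f_i|^p}{\sum_i\mu_i|f_i|^p},\qquad 1\le k\le n.
\]
Let $A=(a_{ij})$ be the nonnegative symmetric matrix with $a_{ij}=w_{ij}/\sqrt{\mu_i\mu_j}$ for $i\sim j$, and $a_{ij}=0$ otherwise. For $t\ge0$ and $1\le k\le n$, put
\[
\alpha_t:=\max\{|S|:\rho(A[S])\le t\},\qquad \rho_k:=\min_{|S|=k}\rho(A[S]).
\]
These quantities do not depend on $\sigma$, and $\alpha_0=\alpha$ is the independence number.

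\begin{defn}
An edge $\{i,j\}$ is frustrated by $y\in\R^n$ if $\sigma_{ij}y_iy_j<0$. Let $A^y$ be obtained from $A$ by keeping the entries of the edges frustrated by $y$ and setting all others to zero. For $t\ge0$, define
\[
Z_t=Z_t(\Gamma):=\{y\in\Sp^{n-1}:\rho(A^y)\le t\}.
\]
\end{defn}

The set $Z_t$ is symmetric and contains the coordinate vectors $e_i$. It is closed, because an edge frustrated by $y$ is frustrated by all nearby vectors. Membership in $Z_t$ depends only on the signs of the coordinates, so $Z_t$ is the radial image of a subcomplex of the boundary of the cross-polytope.

We need the following results of Ge, Liu and Zhang, written in the coordinates $y_i=\sqrt{\mu_i}\,g(i)$.

\begin{pro}[{\cite[Theorems 1, 2 and Proposition 4.1]{GLZ}}]\label{pro:GLZ}
The limit $L_k=\lim_{p\to\infty}2^{-p}\lambda_k^{(p)}$ exists and satisfies
\begin{equation}\label{eq:var}
2L_k=\min_{X\in\mathcal F_k}\max_{y\in X}|y|^TA^y|y|.
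\end{equation}
Moreover, $\lambda_k^{(p)}\ge2^pL_k-\mathcal C$ for all $p>1$, where $\mathcal C:=\max_i|\kappa_i|/\mu_i$.
\end{pro}

Finally, we set $N_\Gamma(t):=\#\{k:2L_k\le t\}$ and $z(\Gamma):=N_\Gamma(0)$.

\section{A formula for the cut-off adjacency eigenvalues}\label{sec:formula}

In this section, we show that the finitely many sets $Z_t$ suffice in the min-max problem \eqref{eq:var}.

\begin{theorem}\label{thm:formula}
For every signed graph $\Gamma$ and every $t\ge0$, we have $N_\Gamma(t)=\gamma(Z_t)$. Moreover, each $2L_k$ equals $\rho(A^y)$ for some $y\in\Sp^{n-1}$.
\end{theorem}

This yields the following dichotomy. In view of \eqref{eq:oldinertia}, it extends the growth estimates of \cite[Propositions 6.2 and 6.4]{GLZ} to all indices.

\begin{cor}\label{cor:dichotomy}
For every $p>1$, we have
\[
\lambda_k^{(p)}\le\max_i\frac{\kappa_i+\sum_{j\sim i}w_{ij}}{\mu_i}\quad\text{if }k\le z(\Gamma),\qquad
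\lambda_k^{(p)}\ge2^{p-1}\min_{i\sim j}a_{ij}-\mathcal C\quad\text{if }k>z(\Gamma).
\]
\end{cor}

The second estimate is an equality for the unweighted graph $K_2$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
On $Z_t$ we have $|y|^TA^y|y|\le t$, so \eqref{eq:var} gives $N_\Gamma(t)\ge\gamma(Z_t)$.

Conversely, suppose that $2L_k\le t$. Since $\rho(A^y)$ takes finitely many values, there is $s>t$ with $Z_s=Z_t$. Choose $X\in\mathcal F_k$ on which $|y|^TA^y|y|<s$. Define an odd map $T:\R^n\to\R^n$ by
\[
T(y)_i:=\sign(y_i)\,\bigl(s|y_i|-(A^y|y|)_i\bigr)_+ .
\]
Its $i$-th coordinate is continuous where $y_i\ne0$, because there
\[
(A^y|y|)_i=\sum_{j\sim i}a_{ij}\bigl(-\sigma_{ij}\sign(y_i)y_j\bigr)_+ .
\]
It is continuous where $y_i=0$ as well, because $|T(y)_i|\le s|y_i|$.

If $T(y)=0$, then $sy_i^2\le|y_i|(A^y|y|)_i$ for all $i$. Summing over $i$ shows that $y\notin X$. Now let $y\in X$, and let $S\neq\emptyset$ be the support of $x=T(y)$. The vectors $x$ and $y$ have the same signs on $S$, so $A^x$ is $A^y[S]$ extended by zeros. The restriction $b$ of $|y|$ to $S$ is positive and satisfies $A^y[S]\,b\le sb$. Hence $\rho(A^x)\le s$. Thus $T/\|T\|$ is an odd continuous map from $X$ to $Z_s=Z_t$, and $\gamma(Z_t)\ge k$.

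For the last assertion, let $t$ be the largest value of $\rho(A^y)$ not exceeding $2L_k$. It exists because $0$ is such a value. Then $Z_t=Z_{2L_k}$, so $N_\Gamma(t)\ge k$ and $2L_k=t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $k\le z(\Gamma)$, then $Z_0\in\mathcal F_k$. Every $f\in Z_0$ satisfies $|f_i-\sigma_{ij}f_j|^p\le|f_i|^p+|f_j|^p$ on each edge, which gives the first bound. If $k>z(\Gamma)$, then $2L_k=\rho(A^y)$ with $A^y\ne0$. Hence $2L_k\ge\min_{i\sim j}a_{ij}$, and Proposition \ref{pro:GLZ} applies.
\end{proof}

\section{Lower bounds via induced subgraphs}\label{sec:lower}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a signed graph on $n$ vertices, with arbitrary edge weights, vertex measure and potential. For every $t\ge0$, we have
\[
\alpha_t\le N_\Gamma(t)\le128\,\alpha_t\ln^2\frac{en}{\alpha_t}.
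\]
In particular, $\alpha\le z(\Gamma)\le128\,\alpha\ln^2(en/\alpha)$.
\end{theorem}

In terms of individual eigenvalues, it reads as follows.

\begin{cor}\label{cor:lower}
We have $2L_k\le\rho_k$ for all $k$. If $128\,k\ln^2(en/k)\le K\le n$, then $2L_K\ge\rho_k$, and
\[
\lambda_K^{(p)}\ge2^{p-1}\rho_k-\mathcal C\qquad\text{for all }p>1.
\]
\end{cor}

The plan is to map $Z_t$ into a sublevel set of a function on a simplex with an involution. We need two lemmas. The first will keep the fixed points of the involution out of this sublevel set. It is a weighted variant of the Motzkin--Straus inequality \cite{MS}.

\begin{lemma}\label{lem:MS}
Let $t>0$, and let $\hat A$ have entries $\hat a_{ij}=\min\{a_{ij}/t,1\}$. Then every probability vector $x\in\R^n$ satisfies
\[
x^T(I+\hat A)x\ge\frac1{4\alpha_t}.
\]
\end{lemma}

\begin{proof}
Let $x$ be a minimizer and $\nu>0$ the minimum. By the Lagrange condition, $x_i+(\hat Ax)_i=\nu$ whenever $x_i>0$. Form a random set $R$ by including each $i$ independently with probability $x_i/(2\nu)\le1/2$, and put $D_i=\sum_{j\in R}\hat a_{ij}$.

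If $x_i>0$, then $D_i$ has mean $(\hat Ax)_i/(2\nu)\le1/2$. It is independent of the event $i\in R$, since $\hat a_{ii}=0$. By Markov's inequality, the set $S=\{i\in R:D_i<1\}$ has expected size at least $1/(4\nu)$.

For $i,j\in S$ we have $\hat a_{ij}<1$, and hence $a_{ij}=t\hat a_{ij}$. So all row sums of $A[S]$ are less than $t$. This gives $|S|\le\alpha_t$ for every outcome.
\end{proof}

The second lemma is a standard consequence of Morse theory.

\begin{lemma}\label{lem:Morse}
Let $\Omega$ be an open simplex with an affine involution $\iota$. Let $F:\Omega\to\R$ be smooth and $\iota$-invariant, with compact sublevel sets. Suppose that
\begin{itemize}
\item[(i)] $F>0$ at every fixed point of $\iota$;
\item[(ii)] at every critical point with $F\le0$, the Hessian is positive definite on a subspace of the tangent space of codimension at most $r$.
\end{itemize}
Then every nonempty compact invariant set $Y\subset\{F<0\}$ admits a continuous map $h:Y\to\Sp^r$ with $h\circ\iota=-h$.
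\end{lemma}

\begin{proof}
By Sard's theorem, there is a regular value $c$ with $\max_YF<c<0$. By (i), the quotient $M=\{F\le c\}/\iota$ is a compact manifold with boundary, and $F$ descends to it.

Make $F$ a Morse function on $M$ by a $C^2$-small perturbation supported in the interior, keeping it less than $c$ there. The new critical points lie close to the compact set of old ones, and positive definiteness on a subspace is an open condition. For a sufficiently small perturbation, all Morse indices are therefore at most $r$. Hence $M$ is homotopy equivalent to a CW complex of dimension at most $r$ \cite[\S3]{Milnor}.

The double cover $\{F\le c\}\to M$ is classified by a map $M\to\R P^\infty$. By cellular approximation, this map is homotopic to one with values in $\R P^r$. So the cover is a pullback of $\Sp^r\to\R P^r$, which provides $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
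If $\rho(A[S])\le t$, then $Z_t$ contains all unit vectors supported in $S$. Together with Theorem \ref{thm:formula}, this proves the lower bound.

For the upper bound we may assume $t>0$, since a small increase of $t$ changes neither $Z_t$ nor $\alpha_t$. Put
\[
\ell:=\ln\frac{en}{\alpha_t}\ge1,\qquad m:=16\,\alpha_t\ell,\qquad W:=V\times\{\pm1\}.
\]
With $\hat A$ as in Lemma \ref{lem:MS}, define a symmetric matrix $B$ indexed by $W$ as follows:
\[
B_{(i,\epsilon),(j,\epsilon')}:=\begin{cases}
\hat a_{ij}&\text{if } i\sim j\text{ and }\sigma_{ij}\epsilon\epsilon'=-1,\\
3&\text{if } i=j\text{ and }\epsilon'=-\epsilon,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\Omega=\{u\in\R^W:u_v>0\text{ for all }v,\ \sum_vu_v=m\}$, and let $\iota$ exchange the coordinates $(i,+1)$ and $(i,-1)$ for each $i$. The function
\[
F_0(u):=\frac12u^TBu-\|u\|^2+\sum_{v\in W}u_v\ln u_v
\]
is $\iota$-invariant and continuous on $\overline\Omega$. Jensen's inequality, together with $m\ge16\alpha_t$ and $\ln8>2$, gives
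\begin{equation}\label{eq:entropy}
\sum_vu_v\ln u_v\ge-m\ln\frac{2n}{m}\ge-m(\ell-3).
\end{equation}

\smallskip
\noindent\emph{Step 1: mapping $Z_t$ into a sublevel set.}
For $y\in Z_t$, define $u=u(y)\in\overline\Omega$ by
\[
u_{(i,\epsilon)}=\frac{m(\epsilon y_i)_+}{\sum_j|y_j|}.
\]
Then $u(-y)=\iota u(y)$. Only edges frustrated by $y$ contribute to $u^TBu$. Since $\hat a_{ij}\le a_{ij}/t$ and $\rho(A^y)\le t$, we get $u^TBu\le\|u\|^2$. Therefore
\[
F_0(u)\le\sum_{v:\,u_v>0}u_v\Bigl(\ln u_v-\frac{u_v}2\Bigr)\le m(\ln2-1)<0.
\]
Compose $y\mapsto u(y)$ with a slight contraction towards the barycenter of $\Omega$. This gives an equivariant map of $Z_t$ onto a compact set $Y\subset\Omega$ on which $F_0<0$. Choose $0<\delta\le1/(8n)$ so small that
\[
F(u):=F_0(u)+\delta\sum_v\ln\frac m{u_v}
\]
is still negative on $Y$. The function $F$ is smooth and invariant on $\Omega$, has compact sublevel sets, and satisfies $F\ge F_0$.

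\smallskip
\noindent\emph{Step 2: the fixed points.}
A fixed point of $\iota$ has the form $u_{(i,\pm1)}=mx_i/2$ for a probability vector $x$. At such a point,
\[
u^TBu=\frac{m^2}2x^T\hat Ax+\frac{3m^2}2\|x\|^2,\qquad\|u\|^2=\frac{m^2}2\|x\|^2.
\]
By Lemma \ref{lem:MS} and \eqref{eq:entropy},
\[
F(u)\ge\frac{m^2}4x^T(I+\hat A)x-m(\ell-3)\ge\frac{m^2}{16\alpha_t}-m(\ell-3)=3m>0.
\]

\smallskip
\noindent\emph{Step 3: the critical points.}
Let $u$ be a critical point of $F$ on $\Omega$ with $F(u)\le0$. There is a constant $\theta$ such that
\begin{equation}\label{eq:crit}
(Bu)_v-2u_v+\ln u_v-\frac\delta{u_v}=\theta\qquad\text{for all }v\in W.
\end{equation}
Multiplying by $u_v$, summing, and using \eqref{eq:entropy}, we obtain
\[
m\theta=2F_0(u)-\sum_vu_v\ln u_v-2n\delta\le m(\ell-3).
\]

Let $J=\{v:u_v\le1/4\}$, so that $|W\setminus J|\le4m$. Each row of $B$ has one entry equal to $3$, and its other entries lie in $[0,1]$. Hence, for $v\in J$, equation \eqref{eq:crit} and $\theta\le\ell-3$ give
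\[
\sum_{v'\in J}B_{vv'}^2u_{v'}\le(Bu)_v+\frac32\le\ell-1-\ln u_v+\frac\delta{u_v}.
\]
Consider the symmetric matrix $P=(\sqrt{u_v}\,B_{vv'}\sqrt{u_{v'}})_{v,v'\in J}$. We multiply the last inequality by $u_v$ and sum over $J$. Since $-s\ln s\le(\ell-1)s+e^{-\ell}$ for all $s>0$, this yields
\[
\tr P^2\le2(\ell-1)m+2ne^{-\ell}+2n\delta\le2(\ell-1)m+\frac{2\alpha_t}e+\frac14\le2(\ell-1)m+\alpha_t.
\]
In particular, $P$ has at most $8(\ell-1)m+4\alpha_t$ eigenvalues in $(-\infty,-1/2]$.

The Hessian of $F$ is the restriction to the hyperplane $\sum_v\eta_v=0$ of the form
\[
H(\eta)=\eta^TB\eta+\sum_v\Bigl(\frac1{u_v}-2+\frac\delta{u_v^2}\Bigr)\eta_v^2 .
\]
For $v\in J$ we have $1/u_v-2\ge1/(2u_v)$. If $\eta$ is supported in $J$ and $\eta_v=\sqrt{u_v}\,\zeta_v$, it follows that $H(\eta)\ge\zeta^T(P+\frac12I)\zeta$. Thus $H$ is positive definite on a subspace of $\R^W$ of codimension at most
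\[
4m+8(\ell-1)m+4\alpha_t\le8\ell m-1.
\]
The intersection of this subspace with the hyperplane has no larger codimension in the hyperplane.

\smallskip
Lemma \ref{lem:Morse} now applies with $r=\lfloor8\ell m\rfloor-1$. Composing with the map of Step 1, we obtain an odd continuous map $Z_t\to\Sp^r$. By Theorem \ref{thm:formula}, $N_\Gamma(t)\le8\ell m=128\,\alpha_t\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
For $t=\rho_k$ we have $N_\Gamma(t)\ge\alpha_t\ge k$, so $2L_k\le\rho_k$.

Now suppose that $t:=2L_K<\rho_k$. Then $\alpha_t<k\le n/128$. The function $s\ln^2(en/s)$ is strictly increasing on $(0,n/e]$, so
\[
K\le N_\Gamma(t)\le128\,\alpha_t\ln^2\frac{en}{\alpha_t}<128\,k\ln^2\frac{en}k\le K,
\]
a contradiction. The bound on $\lambda_K^{(p)}$ follows from Proposition \ref{pro:GLZ}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section, we show that the upper bound in Theorem \ref{thm:main} has the right order, already for $t=0$.

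\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] For all integers $1\le\alpha\le n$, there is a signed graph $\Gamma$ with $n$ vertices and independence number $\alpha$ such that $z(\Gamma)\ge c\,\alpha\ln^2(en/\alpha)$.
\item[(ii)] For all integers $2\le\alpha\le n$, there is a graph $G$ with $n$ vertices and independence number $\alpha$ such that $z(G,+1)\ge c\,\alpha\ln^{3/2}(en/\alpha)$.
\end{itemize}
\end{theorem}

For $\alpha=1$, part (i) follows up to powers of $\ln\ln n$ from the small triangulations of projective spaces of Adiprasito, Avvakumov and Karasev \cite{AAK}. See \cite{FHV,GZhang} for related examples among sign matrices. Our construction resembles the two-level one of \cite{AAK}, but it uses a binary tree with alternating levels, as do the Hanner polytopes that are extremal for the Figiel--Lindenstrauss--Milman inequality.

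\begin{defn}
A signed graph is $d$-rich if there is an odd continuous map $\Phi:\R^d\to\R^V$ that vanishes only at the origin and whose values frustrate no edge.
\end{defn}

It suffices to define $\Phi$ on the unit sphere of some norm and extend it homogeneously. We record the basic properties of this notion.

\begin{pro}\label{pro:rich}
If $\Gamma$ is $d$-rich, then $z(\Gamma)\ge d$. Richness is invariant under switching, and a signed graph with a $d$-rich induced subgraph is $d$-rich. A single vertex is $1$-rich, and the disjoint union of a $d$-rich and a $d'$-rich signed graph is $(d+d')$-rich.
\end{pro}

\begin{proof}
The map $\Phi/\|\Phi\|$ sends $\Sp^{d-1}$ to $Z_0$, so Theorem \ref{thm:formula} gives the first claim. For the others use, respectively, $\tau\Phi$, extension by zero, the identity of $\R$, and $\Phi\times\Phi'$.
\end{proof}

The main step is to cover a sphere by few sets, with no short chain joining a set to its antipode.

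\begin{lemma}\label{lem:cover}
Let $r\in\{2,3\}$ and $h\ge1$ be integers. Put $d=2^{rh}$, $q=2^{(r-1)h}$ and $Q=\{\xi\in\R^d:\max_i|\xi_i|=1\}$. There is a cover $\mathcal U$ of $Q$ by at most $2^{78q}$ nonempty open subsets, closed under $U\mapsto-U$, which contains no sequence
\begin{equation}\label{eq:chain}
U_0,U_1,\dots,U_r=-U_0\qquad\text{with}\quad U_{s}\cap U_{s+1}\ne\emptyset\ \text{ for }0\le s<r.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find such a cover by compact sets. Indeed, for small $\varepsilon$, their open $\varepsilon$-neighbourhoods in $Q$ have the same pattern of pairwise intersections.

Identify the $d$ coordinates with the leaves of a complete binary tree. The leaves have height $0$ and the root has height $rh$. For a node $v$, let $M_v(\xi)$ be the maximum of $|\xi_i|$ over the leaves of the subtree rooted at $v$.

For $s\in\{1,\dots,r\}$, say that $s$ \emph{owns} the internal nodes whose height is congruent to $s$ modulo $r$. An \emph{$s$-strategy} is a subtree containing the root in which every node owned by $s$ keeps exactly one child, and every other internal node keeps both. It is \emph{optimal for $\xi$} if $M_{v'}(\xi)=M_v(\xi)$ whenever $v'$ is the child kept at a node $v$ owned by $s$.

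A \emph{label} consists of the following data:
\begin{itemize}
\item an $s$-strategy $T_s$ for each $s\in\{1,\dots,r\}$;
\item for each node $v$ of $\bigcup_sT_s$, a closed dyadic interval $I_v\subset[0,1]$ of length $2^{-j-3}$, where $j$ is the height of $v$;
\item for each leaf $i$ of $\bigcup_sT_s$, a sign $\epsilon_i$.
\end{itemize}
A label defines the compact set of those $\xi\in Q$ for which every $T_s$ is optimal, and $M_v(\xi)\in I_v$ and $\epsilon_i\xi_i\ge0$ hold at all recorded nodes and leaves. Let $\mathcal U$ consist of the nonempty sets of this form. It covers $Q$, and reversing the signs in a label replaces $U$ by $-U$.

We first count the labels. At least $\lfloor j/2\rfloor$ of the heights $1,\dots,j$ are not owned by $s$. So an $s$-strategy has at most $q2^{-\lfloor j/2\rfloor}$ nodes of height $j$. Traverse each strategy from the root. At a node of height $j$ we need $j+3$ bits for the interval, and at most one bit for the kept child or the sign. Thus a label is determined by a string of fixed length at most
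\[
rq\sum_{j\ge0}(j+4)2^{-\lfloor j/2\rfloor}=26rq\le78q.
\]

Now suppose that \eqref{eq:chain} holds. Pick $\xi^s\in U_s\cap U_{s+1}$ for $0\le s<r$, and put $\xi^r=-\xi^0$. Then
\[
\xi^{s-1},\,\xi^s\in U_s\qquad\text{for }1\le s\le r.
\]
For each such $s$, fix a label of $U_s$, and now let $T_s$ denote the $s$-strategy of that label. Descend from the root, following at every node the choice of its owner. This gives a path $v_{rh},\dots,v_0$ that lies in all of $T_1,\dots,T_r$.

All $r$ labels record an interval at $v_j$. Hence the numbers $M_{v_j}(\xi^0),\dots,M_{v_j}(\xi^r)$ differ from one another by at most $r2^{-j-3}$. Let $b_j$ be their minimum, so that $b_{rh}=1$. If $s$ owns $v_j$, then $M_{v_{j-1}}(\xi^s)=M_{v_j}(\xi^s)\ge b_j$. It follows that $b_{j-1}\ge b_j-r2^{-j-2}$, and therefore
\[
b_0\ge1-\frac r4>0.
\]
So none of $\xi^0,\dots,\xi^r$ vanishes at the leaf $v_0$. Since the label of $U_s$ records a sign at $v_0$, the vectors $\xi^{s-1}$ and $\xi^s$ have the same sign there, for every $s$. This contradicts $\xi^r=-\xi^0$.
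\end{proof}

\begin{lemma}\label{lem:blocks}
Let $r,d,q$ be as in Lemma \ref{lem:cover}. There is a $d$-rich signed graph with at most $2^{78q}$ vertices and independence number $r-1$. For $r=3$, its signature can be taken to be $+1$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the cover from Lemma \ref{lem:cover}. Considering the sequence $U,\dots,U,-U$, we see that $U\cap(-U)=\emptyset$ for all $U\in\mathcal U$. So the odd continuous function
\[
\varphi_U(\xi):=\dist(\xi,Q\setminus U)-\dist(-\xi,Q\setminus U)
\]
on $Q$ is positive exactly on $U$ and negative exactly on $-U$.

Let $r=2$. Choose one set from each pair $\{U,-U\}$, and form the complete graph on the chosen sets. Put $\sigma_{UU'}=-1$ if $U\cap(-U')\ne\emptyset$, and $\sigma_{UU'}=+1$ otherwise. The map $\Phi=(\varphi_U)_U$ has no zero on $Q$, since $\mathcal U$ is a cover. If $\varphi_U(\xi)\varphi_{U'}(\xi)<0$, then $U$ meets $-U'$, so $\sigma_{UU'}=-1$. If the product is positive, then $U$ meets $U'$. As $U',U,-U'$ cannot satisfy \eqref{eq:chain}, we then have $\sigma_{UU'}=+1$. Thus no edge is frustrated.

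Let $r=3$. Take $\mathcal U$ as the vertex set, and join distinct $U,U'$ by a positive edge if $U\cap(-U')=\emptyset$. Again $\Phi=(\varphi_U)_U$ has no zero. If $\varphi_U(\xi)\varphi_{U'}(\xi)<0$, then $U$ and $U'$ are nonadjacent, so no edge is frustrated. Three pairwise nonadjacent vertices $U,U',U''$ would give the forbidden sequence $U,-U',U'',-U$. Since $U$ and $-U$ are nonadjacent, the independence number is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $r=2$ for (i) and $r=3$ for (ii), and put $x=\log_2(n/\alpha)$. If $x<312$, the bound $z\ge\alpha$ suffices, for any graph with the given parameters.

Otherwise, choose the largest $h$ for which $q=2^{(r-1)h}$ satisfies $78q\le x$. Then $h\ge1$ and $q>x/312$. The graph of Lemma \ref{lem:blocks} has at most $n/\alpha$ vertices. Take $\lfloor\alpha/(r-1)\rfloor$ disjoint copies of it, and add an isolated vertex if $r=3$ and $\alpha$ is odd. The result has at most $n$ vertices and independence number $\alpha$. Add further vertices, joined to all others by positive edges, until there are $n$. This does not change the independence number. By Proposition \ref{pro:rich},
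\[
z\ge\Bigl\lfloor\frac\alpha{r-1}\Bigr\rfloor q^{r/(r-1)}\ge\frac\alpha3\Bigl(\frac x{312}\Bigr)^{r/(r-1)}.\qedhere
\]
\end{proof}

\section{The inertia bound}\label{sec:inertia}

Theorems \ref{thm:main} and \ref{thm:sharp} concern the least favourable signature. To bound the independence number, one chooses the most favourable one. Put
\[
z_{\min}(G):=\min_\sigma z(G,\sigma).
\]
By \cite[Theorem 9 and Proposition 6.5]{GLZ},
\begin{equation}\label{eq:Cv}
\alpha\le z_{\min}(G)\le n-n^+(M)
\end{equation}
for every real symmetric matrix $M$ whose nonzero entries correspond exactly to the edges of $G$. Here $n^+(M)$ is the number of positive eigenvalues. In this section, we find the largest value of $z_{\min}$ for a given $\alpha$.

\begin{theorem}\label{thm:inertia}
Every graph satisfies $z_{\min}(G)\le2\alpha$. For every integer $\alpha\ge2$, there is a graph $G$ with independence number $\alpha$ and $z_{\min}(G)=2\alpha$.
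\end{theorem}

The inequality is elementary. For $\sigma\equiv-1$, the set $Z_0$ also arises in the study of the largest eigenvalue of the $1$-Laplacian, where estimates of this kind are known \cite{DZhang,LZ}. Our contribution is the equality case. We note that the inequality, applied to the graphs of \cite{KW,CZ}, shows that $z_{\min}$ can be smaller than the Cvetkovi\'c bound by a power of $n$.

We need the following instance of the Ne\v set\v ril--R\"odl theorem. It is obtained by colouring the nonadjacent pairs in the Ramsey class of ordered $K_{\alpha+1}$-free graphs and passing to complements.

\begin{pro}[\cite{NR}]\label{pro:NR}
Let $H$ be a finite graph with independence number $\alpha\ge2$. There is a finite graph $G$ with independence number $\alpha$ such that every $2$-colouring of the edges of $G$ has a monochromatic induced copy of $H$.
\end{pro}

\begin{lemma}\label{lem:triangle}
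A negative triangle is $2$-rich.
\end{lemma}

\begin{proof}
After switching, all three edges are negative. The polygonal path $e_1,-e_2,e_3,-e_1$ avoids the origin, and none of its points frustrates an edge. Together with its antipodal image, it defines the required odd map on $\Sp^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inertia}]
Let $\sigma\equiv-1$ and $y\in Z_0$. The sets $\{i:y_i>0\}$ and $\{i:y_i<0\}$ are independent, so $y$ has at most $2\alpha$ nonzero coordinates. By the Vandermonde determinant, the linear map $y\mapsto(\sum_ii^{\,j}y_i)_{0\le j<2\alpha}$ has no zero on $Z_0$. Hence $z(G,-1)=\gamma(Z_0)\le2\alpha$.

Now fix $\alpha\ge2$. Let $H_-$ consist of $\alpha$ disjoint triangles. By Lemma \ref{lem:triangle} and Proposition \ref{pro:rich}, $(H_-,-1)$ is $2\alpha$-rich. By Lemma \ref{lem:blocks}, there is a graph $H_+$ with independence number $2$ such that $(H_+,+1)$ is $d$-rich for some $d\ge2\alpha$. Join every vertex of $H_-$ to every vertex of $H_+$. The resulting graph $H$ has independence number $\alpha$.

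Let $G$ be given by Proposition \ref{pro:NR}. Every signature $\sigma$ of $G$ is constant on some induced copy of $H$. So $(G,\sigma)$ contains $(H_-,-1)$ or $(H_+,+1)$ as an induced subgraph, and $z(G,\sigma)\ge2\alpha$ in either case.
\end{proof}

\section{Examples}\label{sec:exam}

The graphs in Theorem \ref{thm:inertia} are very large. In this section, we first give a small graph with $z_{\min}>\alpha$, and then specialize our results to ordinary graphs.

\begin{example}\label{ex:pentagon}
A positive $5$-cycle is $3$-rich.
\end{example}

\begin{proof}
After switching, all edges are positive. Label the vertices cyclically by $\mathbb Z_5$, and let $C$ be the set of nonzero vectors that frustrate no edge. The points $x_j=(-1)^je_{2j}$, $j\in\mathbb Z_{10}$, satisfy $x_{j+5}=-x_j$. For odd $j$, the convex hull of $x_{j-1},x_j,x_{j+1}$ lies in $C$, because $2j$ is not adjacent to $2j\pm2$.

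Hence the closed polygon through the $x_j$ is an odd map $\Sp^1\to C$. It can be deformed within $C$ into the convex hull of $e_0,\dots,e_4$, which is contained in $C$. So it extends to the upper hemisphere of $\Sp^2$, and then by oddness to all of $\Sp^2$.
\end{proof}

The Paley graph $P_{17}$ has vertex set $\mathbb Z_{17}$. Two vertices are adjacent if their difference is one of the nonzero squares $\pm1,\pm2,\pm4,\pm8$. Its independence number is $3$. The next proof adapts the argument by which Sinkovic \cite{Sinkovic} showed that the Cvetkovi\'c bound is not tight for this graph, with odd maps in place of determinants.

\begin{theorem}\label{thm:paley}
We have $z_{\min}(P_{17})=4$.
\end{theorem}

\begin{proof}
Assign the weights $30,-22,-12,7$ to the edges of differences $\pm1,\pm2,\pm4,\pm8$, respectively. The resulting matrix has $13$ positive eigenvalues \cite{Sinkovic}. By \eqref{eq:Cv}, $z_{\min}(P_{17})\le4$.

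Let $\sigma$ be any signature. The set $\{3,5,7,0,10\}$ induces the triangle $\{3,5,7\}$ and two isolated vertices. Affine maps of $\mathbb Z_{17}$ whose slope is a nonzero square are automorphisms. They carry this triangle to every triangle $\{x,x+a,x+2a\}$ with $a$ a nonzero square. If one of these triangles is negative, then $z(P_{17},\sigma)\ge4$ by Lemma \ref{lem:triangle} and Proposition \ref{pro:rich}.

Suppose that they are all positive. Induction on $j$ gives
\begin{equation}\label{eq:paley}
\sigma_{x,x+2^j}=\prod_{i=0}^{2^j-1}\sigma_{x+i,x+i+1},\qquad0\le j\le4.
\end{equation}
For $j=4$, this says that the cycle $0,1,\dots,16$ is positive. Switch so that all its edges are positive. Switching preserves \eqref{eq:paley}, so now $\sigma\equiv+1$. The vertices $3,5,14,10,11$ induce a $5$-cycle, and none of them is adjacent to $0$. By Example \ref{ex:pentagon} and Proposition \ref{pro:rich}, we again get $z(P_{17},\sigma)\ge4$.
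\end{proof}

Finally, let $G$ be the complement of a graph $H$, with $\sigma\equiv+1$. A unit vector lies in $Z_0$ exactly when each vertex where it is positive is adjacent in $H$ to each vertex where it is negative. Thus $Z_0$ is the box complex $B_0(H)$, and Theorem \ref{thm:formula} gives
\[
z(G,+1)=\ind B_0(H)+1,
\]
where $\ind=\gamma-1$. The right hand side is a classical topological lower bound for the chromatic number of $H$ \cite{MZ}. Theorem \ref{thm:main} and Lemma \ref{lem:blocks} therefore have the following consequence.

\begin{cor}\label{cor:box}
Every graph $H$ with $n$ vertices and clique number $\omega$ satisfies
\[
\ind B_0(H)+1\le128\,\omega\ln^2\frac{en}\omega .
\]
For every $d$, there is a triangle-free graph $H$ with $\exp(O(d^{2/3}))$ vertices that admits an odd continuous map $\Sp^{d-1}\to B_0(H)$.
\end{cor}

As noted in the introduction, the case $\omega=2$ of the first assertion follows from \cite{FHMNV}, up to the constant.

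\section{Conclusion and Outlook}\label{sec:outlook}

The induced subgraphs of $G$ determine the counting function of the cut-off adjacency eigenvalues up to a squared logarithm, whatever the signature. Among graphs with $n$ vertices and independence number $\alpha$, the largest value of $\max_\sigma z(G,\sigma)$ has order $\alpha\ln^2(en/\alpha)$. Among all graphs with independence number $\alpha\ge2$, the largest value of $\min_\sigma z(G,\sigma)$ is $2\alpha$. We have not tried to optimize the constant $128$.

For the signature $\sigma\equiv+1$, Theorems \ref{thm:main} and \ref{thm:sharp} place the optimal exponent of the logarithm between $3/2$ and $2$. Our construction loses because excluding an independent triple requires three strategies to meet at a leaf, whereas two suffice for signed graphs. We do not know whether this loss is necessary.

\begin{Question}
Is there an absolute constant $C$ such that $z(G,+1)\le C\alpha\ln^{3/2}(en/\alpha)$ for every graph $G$? In particular, is the exponent $2/3$ in Corollary \ref{cor:box} optimal?
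\end{Question}

\end{document}
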